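\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\PP}{\mathcal P_\omega}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
\Large{\bf A heat kernel criterion for the existence\\ of K\"ahler-Einstein metrics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the K-energy of a Fano manifold is proper if and only if the heat kernel along the K\"ahler-Ricci flow exceeds $1-e^{-(t-s)}$ for one pair of finite times $s<t$. The initial metric is arbitrary. The heat kernel also characterizes the lower boundedness of the K-energy and, together with the Futaki invariant, the existence of K\"ahler-Einstein metrics in the presence of holomorphic vector fields.
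\end{abstract}

\section{Introduction}
Let $X$ be a Fano manifold of complex dimension $n$. Every K\"ahler metric in $2\pi c_1(X)$ is the initial value of a solution of the K\"ahler-Ricci flow
$$\partial_t\omega_t=\omega_t-\Ric(\omega_t),$$
defined for all $t\geq0$ \cite{Cao}. One would like to read from this solution whether $X$ carries a K\"ahler-Einstein metric. The classical tools are the energy functionals. The K-energy of a K\"ahler-Einstein manifold is bounded from below \cite{BM}. It is proper exactly when there is a K\"ahler-Einstein metric and no nonzero holomorphic vector field \cite{Tia}, \cite{PSSW1}. Chen and Tian \cite{CT} introduced further functionals $E_k$ for the study of the flow, and Song and Weinkove \cite{SW} showed that the properness of $E_1$ is also an existence criterion. Pali \cite{Pal} found that $E_1$ dominates twice the K-energy up to a constant, and he expected this to lead to new criteria.

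Properness is a condition on all K\"ahler potentials, and K-stability is a condition on all degenerations. Among the criteria which refer to a single flow, those of Phong, Song, Sturm and Weinkove \cite{PSSW2} require information on the whole interval $[0,+\infty)$. That of Chen, Li and Wang \cite{CLW} asks that the initial value of $E_1$ be close to its infimum, to a degree which depends on curvature bounds. Here we give a necessary and sufficient condition which involves one flow, a bounded interval of time and a linear equation. Its threshold is explicit, and no assumption on the curvature is made.

Put $m_t:=\omega_t^n/\int_X\omega_t^n$, and let $\Delta_t=g^{j\bar k}\partial_j\partial_{\bar k}$ be the complex Laplacian of $\omega_t$. The solution of $\partial_tu=\Delta_tu$ which equals $f$ at time $s$ is
$$P_{s,t}f(x)=\int_XK(x,t;y,s)f(y)\,dm_s(y).$$
The heat kernel $K$ is positive and has mean value $1$ in $y$. For $s<t$ we set
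$$c(s,t):=\inf\left\{\frac{P_{s,t}1_A(x)}{m_s(A)}\ :\ x\in X,\ m_s(A)\geq\frac1{n+1}\right\},\qquad
H(s,t):=\frac{c(s,t)}{1-e^{-(t-s)}},$$
where $A$ runs over Borel sets. Thus $\min_{x,y}K(x,t;y,s)\leq c(s,t)\leq1$. A lower bound for $c(s,t)$ is a weak form of Doeblin's condition for Markov kernels. These numbers depend only on the underlying Riemannian Ricci flow.

\begin{theorem}
Let $X$ be a Fano manifold and let $(\omega_t)_{t\geq0}\subset2\pi c_1(X)$ be any K\"ahler-Ricci flow.

\noindent 1$)$ The K-energy is bounded from below if and only if $\sup_{s<t}H(s,t)\geq1$.

\noindent 2$)$ The following conditions are equivalent.
\begin{itemize}
\item[(a)] The K-energy is proper, that is, $X$ has a K\"ahler-Einstein metric and no nonzero holomorphic vector field.
\item[(b)] There are $s<t$ such that $K(x,t;y,s)>1-e^{-(t-s)}$ for all $x,y\in X$.
\item[(c)] There are $s<t$ such that $H(s,t)>1$.
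\end{itemize}
\end{theorem}

On $\mathbb P^n$ the theorem gives $\sup H=1$, so the constant in (c) cannot be lowered. The sufficiency statements come from the next result, which holds on every Fano manifold. The functionals $E$, $I-J$ and the K-energy $\nu$ are recalled in section 2, and $\delta(X)$ is the stability threshold of \cite{FO}, \cite{BJ}.

\begin{theorem}
Let $(\omega_t)_{t\geq0}\subset2\pi c_1(X)$ be a K\"ahler-Ricci flow, let $s<t$ and let $\omega\in2\pi c_1(X)$ be a reference metric. There is a constant $C$ such that
\begin{equation}\label{tail}
\int_{\{\psi<E(\psi)-N\}}\omega^n\leq C\,e^{-H(s,t)N}
\end{equation}
for all K\"ahler potentials $\psi$ and all $N\geq0$. Consequently
$$\nu\geq(\gamma-1)(I-J)-C_\gamma\quad\mbox{for all }\ 0<\gamma<H(s,t),\qquad\mbox{and}\qquad\delta(X)\geq H(s,t).$$
\end{theorem}

By \cite{Pal} these lower bounds for $\nu$ give lower bounds for $E_1$. When $X$ has holomorphic vector fields, the condition has to be imposed modulo their potentials. Let $\T$ be a maximal compact torus of $\Aut^0(X)$, with Lie algebra $\mathfrak t$. For a $\T$-invariant metric $\omega$ and $\xi\in\mathfrak t$, let $\theta_\xi(\omega)$ be the Hamiltonian of $\xi$ with mean value zero. We denote by $\bar K$ the average of $K$ over the action of $\T$ on the variable $y$.

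\begin{theorem}
Let $(\omega_t)_{t\geq0}\subset2\pi c_1(X)$ be any $\T$-invariant K\"ahler-Ricci flow. Then $X$ has a K\"ahler-Einstein metric if and only if its Futaki invariant vanishes and there are $s<t$ and $c>1-e^{-(t-s)}$ with the following property: for each $x\in X$ there is $\xi\in\mathfrak t$ such that
\begin{equation}\label{equi}
\bar K(x,t;\,\cdot\,,s)\geq c+\theta_\xi(\omega_s)\quad\mbox{on }X.
\end{equation}
\end{theorem}

The equation for the potentials of the flow is concave, so its linearization bounds the difference of two solutions from above. Our main point is that the linearization also bounds this difference from \emph{below}, provided it is applied to the initial velocity of the geodesic which joins the initial data. For this we use Berman's theorem that the flow preserves subgeodesics \cite{Ber} and Chen's approximate geodesics \cite{Che}. The idea of obtaining Moser-Trudinger inequalities from convexity along geodesics is due to Berndtsson, see \cite{Bn}.

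The proofs of \eqref{tail} and of the resulting bound for $\nu$ use neither Perelman's estimates nor algebraic geometry. The other statements use the known results listed at the end of section 2. In particular the sufficiency in part 1 of theorem 1 rests on the Yau-Tian-Donaldson correspondence. We do not determine whether the supremum of $H$ over all flows equals $\delta(X)$ when $\delta(X)<1$, and we do not apply the criterion to new examples.

\section{Energy functionals and geodesics}
Fix a K\"ahler metric $\omega\in2\pi c_1(X)$, and put $V:=\int_X\omega^n$. Let $\PP$ be the set of smooth real functions $\psi$ with $\omega_\psi:=\omega+\ddb\psi>0$. We write $m_\psi:=\omega_\psi^n/V$ and $m:=\omega^n/V$. For real functions we put $\langle\partial u,\partial v\rangle:=\mathrm{Re}\,(g^{j\bar k}u_jv_{\bar k})$. Laplacians and norms always refer to the current metric. Our Laplacian is one half of the one in \cite{Pal}.

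The Ricci potential $h_\psi$ is defined by $\Ric(\omega_\psi)=\omega_\psi+\ddb h_\psi$ and $\int e^{h_\psi}dm_\psi=1$. We write $h$ for the Ricci potential of $\omega$, and $\mu:=e^hm$. Then
\begin{equation}\label{ricpot}
e^{h_\psi}m_\psi=\frac{e^{-\psi}\mu}{\int_Xe^{-\psi}d\mu}.
\end{equation}

\noindent{\bf The Monge-Amp\`ere energy and the K-energy.}\\
The functional
$$E(\psi):=\frac1{(n+1)V}\sum_{k=0}^n\int_X\psi\,\omega^k\wedge\omega_\psi^{n-k}$$
has differential $m_\psi$. Hence it is increasing, and $E(\psi+a)=E(\psi)+a$ for constants $a$. Green's formula gives $\sup\psi\leq\int\psi\,dm+C_\omega$. Keeping only the term $k=n$ in $E(\psi-\inf\psi)$ we obtain
\begin{equation}\label{osc}
\osc\psi\leq(n+1)\big(E(\psi)-\inf\psi\big)+C_\omega .
\end{equation}
We set $(I-J)(\psi):=E(\psi)-\int\psi\,dm_\psi$. The K-energy is
\begin{equation}\label{nu}
\nu(\psi)=\int_X\log\frac{m_\psi}{\mu}\,dm_\psi-(I-J)(\psi)+\int_Xh\,dm .
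\end{equation}
We call it proper if $\nu\geq\eps(I-J)-C$ for some $\eps,C>0$. It is invariant under $\Aut^0(X)$ when the Futaki invariant vanishes, see \cite[Lemma 1]{Pal}.

\medskip
\noindent{\bf The flow of potentials.}\\
For $\psi\in\PP$ we denote by $\psi_t$ the solution of
\begin{equation}\label{flow}
\dot\psi_t=\log\frac{m_{\psi_t}}{\mu}+\psi_t,\qquad\psi_0=\psi .
\end{equation}
It depends smoothly on $\psi$, the metrics $\omega_{\psi_t}$ solve the K\"ahler-Ricci flow, and
\begin{equation}\label{dnu}
\frac d{dt}\nu(\psi_t)=-\int_X|\partial\dot\psi_t|^2dm_{\psi_t}.
\end{equation}
By \eqref{ricpot}, the function $\dot\psi_t+h_{\psi_t}$ is constant on $X$. Suppose that a real function $v$ satisfies $\partial_tv=\Delta v+av$ along the flow, with $a$ constant. The Ricci term in Bochner's formula cancels against the derivative of the metric, and we find
\begin{equation}\label{bochner}
(\partial_t-\Delta)|\partial v|^2=(2a-1)|\partial v|^2-|\nabla\nabla v|^2-|\nabla\bar\nabla v|^2 .
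\end{equation}

\noindent{\bf Subgeodesics.}\\
Let $(u_r)_{r\in[0,1]}$ be a smooth path in $\PP$. We denote derivatives in $r$ by primes and put $q:=u''-|\partial u'|^2$. The path is a subgeodesic if $q\geq0$.

\begin{lem}\label{tangent}
Let $(u_r)$ be a subgeodesic from $\varphi$ to $\psi$, with initial velocity $\tau:=u'_0$. Let $P_{0,t}$ be the heat operator of the flow $\omega_{\varphi_t}$. Then
$$\psi_t-\varphi_t\geq e^tP_{0,t}\tau\qquad\mbox{for all }t\geq0.$$
\end{lem}
$Proof$. We let each $u_r$ evolve by \eqref{flow} and call the result $u_{r,t}$. Differentiation of \eqref{flow} in $r$ gives
$$(\partial_t-\Delta-1)u'=0,\qquad(\partial_t-\Delta-1)u''=-|\nabla\bar\nabla u'|^2 .$$
Together with \eqref{bochner} for $v=u'$ and $a=1$, this yields Berman's identity \cite{Ber}
$$(\partial_t-\Delta-1)q=|\nabla\nabla u'|^2 .$$
By the maximum principle $q\geq0$ for all $r$ and $t$. So $u_{r,t}(x)$ is convex in $r$, and
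$$\psi_t-\varphi_t=u_{1,t}-u_{0,t}\geq u'_{0,t}=e^tP_{0,t}\tau,$$
as claimed.\hfill$\Box$

\medskip
By \cite{Che}, for each $\psi\in\PP$ and $\eps>0$ there is a unique smooth path in $\PP$ with
$$u_0=0,\qquad u_1=\psi,\qquad q\,\omega_{u_r}^n=\eps\,\omega^n .$$
We call it the $\eps$-geodesic to $\psi$.

\begin{lem}\label{velocity}
The initial velocity $\tau$ of the $\eps$-geodesic to $\psi$ satisfies
$$\int_X\tau\,dm=E(\psi)-\frac\eps2,\qquad\inf\psi-\frac\eps2\leq\tau\leq\psi .$$
\end{lem}
$Proof$. Integration by parts gives $\frac{d^2}{dr^2}E(u_r)=\int q\,dm_{u_r}=\eps$, and the equality follows. The bound $\tau\leq\psi$ follows from convexity in $r$.

For the lower bound let $b>\eps$ and $w(r):=r\inf\psi+\frac b2r(r-1)$. Then $u-w\geq0$ for $r=0$ and $r=1$. At a minimum point of $u-w$ with $0<r<1$ we would have
$$\begin{pmatrix}g_{j\bar k}+u_{j\bar k}&u'_j\\ u'_{\bar k}&u''\end{pmatrix}\geq\begin{pmatrix}g_{j\bar k}&0\\0&b\end{pmatrix},$$
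where $g_{j\bar k}$ are the coefficients of $\omega$. Taking determinants gives $q\,\omega_u^n\geq b\,\omega^n$, which is false. Hence $u\geq w$, and $\tau\geq w'(0)=\inf\psi-b/2$. We let $b$ decrease to $\eps$.\hfill$\Box$

\medskip
\noindent{\bf Results from the literature.}\\
We will use the following facts about Fano manifolds.
\begin{itemize}
\item[(A)] The number $\delta(X)$ is the supremum of those $\gamma>0$ for which $\int_Xe^{-\gamma(\psi-E(\psi))}\omega^n$ is bounded on $\PP$ \cite{Zha}.
\item[(B)] If $\delta(X)\geq1$ then $X$ is K-semistable \cite{FO}, \cite{BJ}, and then the K-energy is bounded from below \cite{Li}.
\item[(C)] Along a K\"ahler-Ricci flow in $2\pi c_1(X)$, the diameter and the supremum norm of the Ricci potential are bounded (Perelman, see \cite{ST}).
\item[(D)] If $X$ has a K\"ahler-Einstein metric, then every K\"ahler-Ricci flow in $2\pi c_1(X)$ converges smoothly to such a metric (Perelman, Tian-Zhu \cite{TZ}, see also \cite{PSSW2}).
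\item[(E)] The variance of a real function $f$ with respect to $e^{h_\psi}m_\psi$ is at most $\int|\partial f|^2e^{h_\psi}dm_\psi$. For a K\"ahler-Einstein metric, the real solutions of $\Delta f=-f$ are exactly the Hamiltonians with mean value zero of the holomorphic Killing fields. See \cite{Fut}.
\end{itemize}

\section{Proof of theorem 2}
A change of reference metric changes $\psi-E(\psi)$ by a fixed smooth function. To prove \eqref{tail} we may therefore assume that $s=0$ and $\omega=\omega_0$. We write $T$ for the final time, and
$$c:=c(0,T),\qquad p:=1-e^{-T},\qquad H:=c/p .$$
Let $\varphi_t$ be the solution of \eqref{flow} with $\varphi_0=0$. We first show that the heat kernel of this one flow gives a Harnack inequality for all the others.

\begin{lem}\label{harnack}
For every $\psi\in\PP$ we have
$$e^{-T}(\psi_T-\varphi_T)\geq\inf\psi+c\big(E(\psi)-\inf\psi\big)-C_\omega .$$
\end{lem}
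$Proof$. Fix $x\in X$ and put $k:=K(x,T;\,\cdot\,,0)$. Since $m$ has no atoms, there are a number $b$ and a Borel set $A$ with $m(A)=1/(n+1)$ such that $k\leq b$ on $A$ and $k\geq b$ outside $A$. From $\int k\,dm=1$ we get $b\leq(n+1)/n$. By the definition of $c$,
\begin{equation}\label{defect}
\int_X(b-k)_+\,dm=\frac b{n+1}-\int_Ak\,dm\leq\frac{b-c}{n+1}\leq1 .
\end{equation}
Let $\tau$ be the initial velocity of the $\eps$-geodesic to $\psi$. Put
$$f:=\tau-\inf\psi+\eps/2,\qquad\ell:=E(\psi)-\inf\psi .$$
By lemma \ref{velocity} and \eqref{osc} we have $\int f\,dm=\ell$ and $0\leq f\leq(n+1)\ell+C_\omega+\eps/2$. Hence \eqref{defect} gives
$$\int_Xfk\,dm\geq b\,\ell-\frac{b-c}{n+1}\Big((n+1)\ell+C_\omega+\frac\eps2\Big)\geq c\,\ell-C_\omega-\frac\eps2 .$$
Thus $P_{0,T}\tau(x)\geq\inf\psi+c\,\ell-C_\omega-\eps$. We apply lemma \ref{tangent} and let $\eps\to0$.\hfill$\Box$

\medskip
\noindent\emph{Proof of theorem 2}. Integrating \eqref{flow} in time we get
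$$e^{-T}\psi_T-\psi=\int_0^Te^{-t}\log\frac{m_{\psi_t}}\mu\,dt .$$
Jensen's inequality for the probability measure $p^{-1}e^{-t}dt$ on $[0,T]$ then gives
$$\int_X\exp\Big(\frac{e^{-T}\psi_T-\psi}p\Big)d\mu\leq\frac1p\int_0^Te^{-t}\,m_{\psi_t}(X)\,dt=1 .$$
We insert the lower bound of lemma \ref{harnack}. With a constant $C$ independent of $\psi$ we obtain
\begin{equation}\label{inf}
\int_Xe^{-(\psi-\inf\psi)/p}\,d\mu\leq C\,e^{-H(E(\psi)-\inf\psi)}\qquad\mbox{for all }\psi\in\PP .
\end{equation}

Now fix $\psi$ and $N$, and put $a:=E(\psi)-N$. We may assume that $U:=\{\psi<a\}$ is not empty. For $\eta>0$ let $\chi(z):=\eta\log(e^{z/\eta}+e^{a/\eta})$ and $\tilde\psi:=\chi(\psi)$. Since $\chi$ is convex and $0<\chi'<1$,
$$\omega_{\tilde\psi}\geq(1-\chi')\,\omega+\chi'\,\omega_\psi>0 .$$
We have $\tilde\psi\geq\max(\psi,a)$ on $X$, and $\tilde\psi\leq a+\eta$ on $U$. Therefore
$$E(\tilde\psi)-\inf\tilde\psi\geq N-\eta,\qquad\tilde\psi-\inf\tilde\psi\leq\eta\ \mbox{ on }U .$$
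Applying \eqref{inf} to $\tilde\psi$ and letting $\eta\to0$ we find $\mu(U)\leq Ce^{-HN}$. This proves \eqref{tail}.

Let the reference metric be arbitrary again, and let $0<\gamma<H$. By \eqref{tail} there is $B_\gamma$ such that $\int e^{-\gamma(\psi-E(\psi))}d\mu\leq B_\gamma$ on $\PP$. So (A) gives $\delta(X)\geq H$. As in Tian's argument for the $\alpha$-invariant, Jensen's inequality for $m_\psi$ gives
$$\log B_\gamma\geq\int_X\Big(-\gamma\big(\psi-E(\psi)\big)-\log\frac{m_\psi}\mu\Big)dm_\psi
=\gamma(I-J)(\psi)-\int_X\log\frac{m_\psi}\mu\,dm_\psi .$$
By \eqref{nu} this is the required lower bound for $\nu$.\hfill$\Box$

\section{Proof of theorem 1}
The following estimate shows that heat becomes evenly distributed during any long interval on which the K-energy is almost constant.

\begin{lem}\label{mixing}
Let $\varphi_t$ solve \eqref{flow}, and put $\omega_t:=\omega_{\varphi_t}$. For $s<t$ let $d:=\nu(\varphi_s)-\nu(\varphi_t)$. Then
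$$c(s,t)\geq1-(n+1)\left(\sqrt{d(1+d)}+\frac{\diam(X,\omega_t)}{\sqrt{e^{t-s}-1}}\right).$$
\end{lem}
$Proof$. Let $f$ be smooth with $0\leq f\leq1$, and put $u_t:=P_{s,t}f$. Then $0\leq u\leq1$ and $(\partial_t-\Delta)u^2=-2|\partial u|^2$. By \eqref{bochner} with $a=0$,
$$(\partial_t-\Delta)\big(2(e^{t-s}-1)|\partial u|^2+u^2\big)\leq0 .$$
The Riemannian gradient of $u$ has squared length $2|\partial u|^2$, so the maximum principle gives
\begin{equation}\label{oscu}
\osc u_t\leq\diam(X,\omega_t)\,(e^{t-s}-1)^{-1/2}.
\end{equation}

Next we follow the mean value of $u$. Since $\partial_tm_t=(\Delta\dot\varphi)\,m_t$, we have
$$\frac d{dt}\int_Xu\,dm_t=-\int_X\langle\partial u,\partial\dot\varphi\rangle\,dm_t$$
and
$$\frac d{dt}\int_Xu^2dm_t=-2\int_X\big(|\partial u|^2+u\langle\partial u,\partial\dot\varphi\rangle\big)dm_t\leq\int_X\big(|\partial\dot\varphi|^2-|\partial u|^2\big)dm_t .$$
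By \eqref{dnu} the integral of $|\partial\dot\varphi|^2$ over $X\times[s,t]$ equals $d$. The second formula shows that the integral of $|\partial u|^2$ is at most $1+d$. The first formula and the Cauchy-Schwarz inequality now give
$$\int_Xu_t\,dm_t\geq\int_Xf\,dm_s-\sqrt{d(1+d)}.$$
We combine this with \eqref{oscu} and let $f$ tend to $1_A$ in $L^1$. Division by $m_s(A)\geq1/(n+1)$ proves the lemma.\hfill$\Box$

\medskip
\noindent\emph{Proof of part 1}. Suppose that $\nu$ is bounded from below. It decreases along the flow, so $\nu(\varphi_s)-\nu(\varphi_{2s})\to0$ as $s\to+\infty$. By (C) and lemma \ref{mixing} we get $c(s,2s)\to1$, hence $H(s,2s)\to1$. Conversely, if $\sup H\geq1$ then theorem 2 gives $\delta(X)\geq1$, and we conclude by (B).\hfill$\Box$

\medskip
\noindent\emph{Proof of part 2}. Condition (b) implies (c) by compactness of $X$, and (c) implies (a) by theorem 2.

Assume (a). By (D) the flow converges smoothly to a K\"ahler-Einstein metric $\omega_\infty$. There is no nonzero holomorphic vector field, so by (E) the first positive eigenvalue $\lambda$ of $-\Delta_{\omega_\infty}$ satisfies $\lambda>1$. The heat kernel $k_T$ of $\omega_\infty$, taken with respect to the normalized volume, satisfies $k_T=1+O(e^{-\lambda T})$ uniformly as $T\to+\infty$. We fix $T$ such that $\min k_T>1-e^{-T}$.

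As $s\to+\infty$, the metrics $(\omega_{s+t})_{0\leq t\leq T}$ converge smoothly to the constant family $\omega_\infty$. Fundamental solutions depend continuously on the coefficients, so $K(\cdot,s+T;\cdot,s)\to k_T$ uniformly. Thus (b) holds for $s$ large and $t=s+T$.\hfill$\Box$

\section{Proof of theorem 3}
In this section all metrics and potentials are $\T$-invariant. By uniqueness, so are the flows and the $\eps$-geodesics which they determine.

\medskip
\noindent{\bf Centered potentials.}\\
Along a path $u_r$, the Hamiltonian $\theta:=\theta_\xi(\omega_{u_r})$ satisfies $\theta'=\langle\partial\theta,\partial u'\rangle$. For a family of potentials depending on two real parameters $a$ and $b$, integration by parts therefore gives
\begin{equation}\label{second}
\frac\partial{\partial b}\int_Xu_a\,\theta\,dm_u=\int_X\big(u_{ab}-\langle\partial u_a,\partial u_b\rangle\big)\,\theta\,dm_u .
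\end{equation}
The right hand side is symmetric in $a$ and $b$. Hence there is a functional $E_\xi$ with differential $\theta_\xi(\omega_\psi)\,m_\psi$ and $E_\xi(0)=0$. It is linear in $\xi$ and does not change when a constant is added to $\psi$. We call $\psi$ \emph{centered} if $E(\psi)=0$ and $E_\xi(\psi)=0$ for all $\xi\in\mathfrak t$.

Every invariant metric has a pull-back by an element of $\Aut^0(X)$ which admits a centered potential. Indeed, for $\eta\in\mathfrak t$, pull back the metric by the flow of a suitable fixed multiple of $J\eta$. This gives a path with $u'=\theta_\eta(\omega_u)$, along which
$$\frac d{dr}E_\xi(u_r)=\int_X\theta_\xi\,\theta_\eta\,dm_{u_r}.$$
The right hand side is the bilinear form of Futaki and Mabuchi \cite{FM}. It is positive definite, and it does not depend on $r$ because the flow of $J\eta$ commutes with $\T$. So we can choose $\eta$ such that all the $E_\xi$ vanish at $r=1$. We then add a constant to make $E$ vanish.

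The formula for $\theta'$ also shows that $\max\theta$ and $\min\theta$ are constant along any path. By \eqref{second}, the second derivative of $E_\xi$ along an $\eps$-geodesic is therefore at most $\eps\max|\theta_\xi(\omega)|$ in absolute value. It follows that, for centered $\psi$, the initial velocity of the $\eps$-geodesic to $\psi$ satisfies
\begin{equation}\label{orth}
\Big|\int_X\tau\,\theta_\xi(\omega)\,dm\Big|\leq\frac\eps2\max|\theta_\xi(\omega)| .
\end{equation}

\noindent{\bf The condition is sufficient.}\\
As in section 3 we assume that $s=0$, $\omega=\omega_0$ and $\varphi_0=0$, and we write $T$ for the final time. The hypothesis on $c$ means that $\kappa:=e^T(1-c)<1$.

Let $\psi$ be centered, let $x\in X$, and choose $\xi$ as in \eqref{equi}. The function $\bar K(x,T;\cdot,0)-c-\theta_\xi(\omega)$ is nonnegative and has integral $1-c$. Since $\tau$ is invariant, lemma \ref{velocity} and \eqref{orth} give
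$$P_{0,T}\tau(x)=\int_X\tau\,\bar K(x,T;\cdot,0)\,dm\geq(1-c)\inf\psi-O(\eps).$$
We apply lemma \ref{tangent} and let $\eps\to0$, with $x$ fixed. This yields
\begin{equation}\label{low}
\psi_T\geq\varphi_T+\kappa\inf\psi .
\end{equation}
On the other hand $(\partial_t-\Delta-1)\dot\psi_t=0$, so $\dot\psi_t\leq e^t\sup\dot\psi_0$. By \eqref{nu} we have $\int\dot\psi_0\,dm_\psi=\nu(\psi)-\int h\,dm$, and $\osc\dot\psi_0=\osc h_\psi$. Therefore
\begin{equation}\label{up}
\psi_T\leq\psi+(e^T-1)\Big(\nu(\psi)+\osc h_\psi-\int_Xh\,dm\Big).
\end{equation}
We compare \eqref{low} and \eqref{up} at a minimum point of $\psi$. With a constant $C$ which is the same for all centered $\psi$, we get
\begin{equation}\label{apriori}
(1-\kappa)(-\inf\psi)\leq(e^T-1)\big(\nu(\psi)+\osc h_\psi\big)+C .
\end{equation}

For each $t\geq0$ let $\psi^t$ be a centered potential of a pull-back of $\omega_t$. Since the Futaki invariant vanishes, $\nu(\psi^t)=\nu(\varphi_t)\leq0$. The Ricci potentials are bounded by (C). So \eqref{apriori}, \eqref{osc} and $E(\psi^t)=0$ show that the functions $\psi^t$ are uniformly bounded. The first term in \eqref{nu} is nonnegative, hence $\nu(\varphi_t)$ is bounded from below. By \eqref{dnu} there are times $t_j\to+\infty$ such that $v_j:=\psi^{t_j}$ and $h_j:=h_{v_j}$ satisfy
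$$\int_X|\partial h_j|^2\,dm_{v_j}\to0 .$$
By \eqref{ricpot} the measures $m_{v_j}$ are uniformly comparable with $\mu$. So (E) gives constants $a_j$ such that $h_j-a_j\to0$ in $L^2(\mu)$. The normalization and the uniform bound of $h_j$ force $a_j\to0$.

After passing to a subsequence, $v_j$ converges in $L^1$ to a bounded $\omega$-plurisubharmonic function $v$. By \eqref{ricpot} the densities $m_{v_j}/\mu$ are uniformly bounded and converge in $L^1$ to $e^{-v}/\int e^{-v}d\mu$. For such densities Ko\l odziej's stability theorem \cite{Kol} gives the uniform convergence of the potentials. Thus $v$ is a continuous weak solution of
$$m_v=\frac{e^{-v}\mu}{\int_Xe^{-v}d\mu}.$$
Bounded weak solutions of this equation are smooth \cite{SzT}, so $\omega_v$ is a K\"ahler-Einstein metric.

\medskip
\noindent{\bf The condition is necessary.}\\
Suppose that $X$ has a K\"ahler-Einstein metric. Then the Futaki invariant vanishes \cite{Fut}, and by (D) the flow converges smoothly to a $\T$-invariant K\"ahler-Einstein metric $\omega_\infty$. By (E), an invariant real solution of $\Delta_{\omega_\infty}f=-f$ is the Hamiltonian of a holomorphic Killing field which commutes with $\T$. This field belongs to $\mathfrak t$ because $\T$ is maximal.

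Choose a basis $(\xi_i)$ of $\mathfrak t$ such that the functions $\theta_i:=\theta_{\xi_i}(\omega_\infty)$ are orthonormal. The averaged heat kernel of $\omega_\infty$ involves only invariant eigenfunctions. So there is $\lambda>1$ such that, uniformly as $T\to+\infty$,
$$\bar k_T(x,y)=1+e^{-T}\sum_i\theta_i(x)\theta_i(y)+O(e^{-\lambda T}).$$
We fix $T$ so large that the remainder is at most $e^{-T}/4$ in absolute value, and we put
$$\xi(x):=e^{-T}\sum_i\theta_i(x)\,\xi_i .$$
These vectors form a bounded subset of $\mathfrak t$. As $s\to+\infty$ we have $\bar K(\cdot,s+T;\cdot,s)\to\bar k_T$ and $\theta_{\xi_i}(\omega_s)\to\theta_i$ uniformly. Hence \eqref{equi} holds for $s$ large, with $t=s+T$, $\xi=\xi(x)$ and $c=1-e^{-T}/2$.\hfill$\Box$

\begin{thebibliography}{PSSW2}
\bibitem[Ba-Ma]{BM} S. Bando, T. Mabuchi, \emph{Uniqueness of Einstein K\"ahler metrics modulo connected group actions}, Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. 10 (1987).
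\bibitem[Ber]{Ber} R. J. Berman, \emph{Relative K\"ahler-Ricci flows and their quantization}, Anal. PDE 6 (2013), arXiv:1002.3717.
\bibitem[Bern]{Bn} B. Berndtsson, \emph{A Brunn-Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry}, Invent. Math. 200 (2015).
\bibitem[Bl-Jo]{BJ} H. Blum, M. Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. 365 (2020).
\bibitem[Cao]{Cao} H.-D. Cao, \emph{Deformation of K\"ahler metrics to K\"ahler-Einstein metrics on compact K\"ahler manifolds}, Invent. Math. 81 (1985).
\bibitem[Che]{Che} X. X. Chen, \emph{The space of K\"ahler metrics}, J. Differential Geom. 56 (2000).
\bibitem[CLW]{CLW} X. X. Chen, H. Li, B. Wang, \emph{On the K\"ahler-Ricci flow with small initial $E_1$ energy (I)}, arXiv:math/0609694.
\bibitem[Ch-Ti]{CT} X. X. Chen, G. Tian, \emph{Ricci flow on K\"ahler-Einstein surfaces}, Invent. Math. 147 (2002).
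\bibitem[Fu-Od]{FO} K. Fujita, Y. Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. 70 (2018).
\bibitem[Fut]{Fut} A. Futaki, \emph{K\"ahler-Einstein metrics and integral invariants}, Lecture Notes in Math. 1314, Springer, 1988.
\bibitem[Fu-Ma]{FM} A. Futaki, T. Mabuchi, \emph{Bilinear forms and extremal K\"ahler vector fields associated with K\"ahler classes}, Math. Ann. 301 (1995).
\bibitem[Kol]{Kol} S. Ko\l odziej, \emph{The Monge-Amp\`ere equation on compact K\"ahler manifolds}, Indiana Univ. Math. J. 52 (2003).
\bibitem[Li]{Li} C. Li, \emph{Yau-Tian-Donaldson correspondence for K-semistable Fano manifolds}, J. Reine Angew. Math. 733 (2017).
\bibitem[Pal]{Pal} N. Pali, \emph{A consequence of a lower bound of the K-energy}, Int. Math. Res. Not. (2005), arXiv:math/0506149.
\bibitem[PSSW1]{PSSW1} D. H. Phong, J. Song, J. Sturm, B. Weinkove, \emph{The Moser-Trudinger inequality on K\"ahler-Einstein manifolds}, Amer. J. Math. 130 (2008), arXiv:math/0604076.
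\bibitem[PSSW2]{PSSW2} D. H. Phong, J. Song, J. Sturm, B. Weinkove, \emph{The K\"ahler-Ricci flow and the $\bar\partial$ operator on vector fields}, J. Differential Geom. 81 (2009).
\bibitem[Se-Ti]{ST} N. Sesum, G. Tian, \emph{Bounding scalar curvature and diameter along the K\"ahler Ricci flow (after Perelman)}, J. Inst. Math. Jussieu 7 (2008).
\bibitem[So-We]{SW} J. Song, B. Weinkove, \emph{Energy functionals and canonical K\"ahler metrics}, Duke Math. J. 137 (2007), arXiv:math/0505476.
\bibitem[Sz-To]{SzT} G. Sz\'ekelyhidi, V. Tosatti, \emph{Regularity of weak solutions of a complex Monge-Amp\`ere equation}, Anal. PDE 4 (2011).
\bibitem[Tia]{Tia} G. Tian, \emph{K\"ahler-Einstein metrics with positive scalar curvature}, Invent. Math. 130 (1997).
\bibitem[Ti-Zh]{TZ} G. Tian, X. Zhu, \emph{Convergence of the K\"ahler-Ricci flow on Fano manifolds}, J. Reine Angew. Math. 678 (2013).
\bibitem[Zha]{Zha} K. Zhang, \emph{A quantization proof of the uniform Yau-Tian-Donaldson conjecture}, J. Eur. Math. Soc. 26 (2024).
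\end{thebibliography}
\end{document}
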